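# Parity Pooling for Dynamic Networks with Short Packets

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the rate at which a long message can be broadcast in an $n$-node network whose connected topology is chosen in every round by an adaptive adversary. Nodes send $b$-bit packets without knowing who will hear them. Because of its headers, random linear network coding guarantees a rate of order only $b^2/n$ when $b\le n$. A relaying strategy called parity pooling is shown to achieve $\Omega(b/\log^2 n)$ once $b$ is of order $\log^2 n$, which determines the capacity to within a factor $O(\log^2 n)$. For every $\varepsilon>0$, packets of $O_\varepsilon(\log n)$ bits suffice for rate $\Omega(n^{-\varepsilon})$. These results are asymptotic in the message length, and the start-up time is exponential in $n$. The same strategy comes within a factor $O(\log^2 n)$ of the cut-set bound for broadcast in symmetric wireless erasure networks, without feedback or erasure side information.

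## I. Introduction

A dynamic network [1] has $n\ge2$ nodes $V=\{1,\dots,n\}$, which communicate in rounds. A source $s$ holds a $K$-bit message that every node must learn. In each round, an adversary who knows the entire past chooses a connected undirected graph on $V$. Each node then tosses private coins and chooses a $b$-bit packet without seeing the graph. The packet is delivered to all its neighbors. Local computation is unrestricted. This is the adaptive adversary model of Haeupler and Karger [2].

A rate $R$ is achievable if all nodes can learn the message within $K/R$ rounds, with probability tending to one as $K\to\infty$, uniformly over messages and adversaries. The capacity $\mathsf C(n,b)$ is the supremum of the achievable rates. Clearly $\mathsf C(n,b)\le b$.

Flooding one packet at a time achieves rate $b/n$ [1]. Random linear network coding delivers $g$ packets in $O(n+g)$ rounds using $g$-bit headers [2], [3]. It therefore achieves $\Omega(\min\{b,b^2/n\})$, which appears to be the best published rate. For polylogarithmic $b$, this is below the upper bound by a factor of nearly $n$. Haeupler and Karger asked whether coding can do better, and Haeupler and Kuhn [4] remarked that with such short packets it does not seem to gain more than a polylogarithmic factor. The lower bounds of [4], [5] concern only uncoded forwarding, against a stronger adversary. A similar obstacle arises in wireless erasure networks, where the cut-set bound is achieved by revealing all erasure locations to the destinations [6] or by neglecting the headers [7].

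This paper shows that the polynomial loss is avoidable. There is a constant $c$ such that
$$
\Omega\!\left(\frac{b}{\log^2 n}\right)\le \mathsf C(n,b)\le b\qquad\text{for all } b\ge c\log^2 n .
$$

In the proposed strategy, a group of nodes decodes a word by pooling the parities that its members have heard. The pooling is itself a broadcast problem, and it is solved in the same way by smaller groups. Each parity carries a label of $O(\log n)$ bits. Labels accumulate once per level of this recursion, rather than once per hop, and $O(\log n)$ levels suffice. The best choice of groups depends on the adversary, so all choices are kept available and a zero-sum game decides which ones to serve.

Several ingredients come from earlier work. Decoding and re-encoding at relays is due to Cover and El Gamal [8], and Xie and Kumar [9] gave its multihop form. The nested transfers below use the technique of Razaghi and Yu [10], in which a relay decodes another relay's parity message, rather than the source message, and sends parities of it. Recursive exchange of observations within clusters appears in hierarchical cooperation [11]. The groups are formed by a weighted version of random-mate contraction [12]. The scheduler combines Blackwell's minimax argument [13], an exponential potential [14], and sparse mixed strategies [15].

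The result concerns capacity only. The protocol has a start-up time of $2^{O(n^2\log n)}$ rounds, so it does not improve the time to disseminate $n$ tokens, which is the main case studied in [1], [2]. It also does not cover an adversary who sees the current round's coins.

Section II introduces pooled decoding for a single transfer. Section III builds the hierarchy for a known graph distribution, and Section IV treats the adaptive adversary. Section V gives examples, including erasure networks. Section VI concludes.

## II. A Single Transfer: A Pooled Decoding Approach

### A. Recoding vs. Decoding

A relay that mixes undecoded packets produces coefficients that depend on past topologies. Describing these coefficients requires a long header. A relay that decodes can discard this history and generate new parities with short labels.

However, a single relay may hear too little to decode. Suppose that every round's graph is a uniformly random Hamiltonian path. A given relay then hears the source in a fraction $2/n$ of the rounds. If the first relay must decode from the source alone, as in [9], the rate is at most $2b/n$.

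Together, the relays hear every source packet, so they can decode by sharing what they have heard. The difficulty is that several of them may unknowingly hold the same packet. The following procedure shares no packet twice.

### B. Pooled Decoding

Let $h=\lfloor b/2\rfloor$. A *symbol* is an element of $\mathrm{GF}(2^h)$. Let $M$ and $\beta$ be integers, fixed later, with
$$3n^2M\le 2^\beta\le 2^h. \tag{1}$$

**Definition 1 (Transfer).** A transfer has a sending set $S$, whose members all know a word of $k\le M$ symbols. It has one or more receiving sets, disjoint from each other and from $S$. Each receiving set $R$ has a *demand* $d_R$, meaning that its members already know the word in $k-d_R$ fixed positions. Each pair $u\in S$, $v\in R$ has an integer *quota* $x_{uv}\ge0$, where
$$d_R\le\sum_{u\in S,\ v\in R}x_{uv}\le M. \tag{2}$$

The word is regarded as the values, at $k$ fixed points, of a polynomial of degree less than $k$. Each sender owns $nM+1$ further points, and different senders own different points. By (1), there are enough points, and each has a $\beta$-bit *label*. The value of the polynomial at a sender's point is a *parity*.

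When $u$ transmits for the transfer, it sends the parity at its current point together with the label. A member of a receiving set that hears the packet stores it, unless it has already stored $M$ packets from $u$. The sender moves to its next point after each transmission that somebody stores.

The sender can follow this rule because every packet contains its sender's index and links are undirected. Thus $u$ learns its neighbors at the end of each round. It moves at most $nM$ times, so it never runs out of points.

A transmission of $u$ gives a *credit* to the pair $(u,v)$, $v\in R$, if $v$ is the least neighbor of $u$ in $R$. The quota of $(u,v)$ is *met* once the pair has at least $x_{uv}$ credits. Receivers do not need to know which packets were credited.

After the transmissions, the members of each receiving set act in increasing order. For each $u$, member $v$ selects $x_{uv}$ stored parities from $u$ that no earlier member of its set has selected. It then makes these parities and their labels known to the whole set.

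**Lemma 1.** *If all quotas are met, every selection is possible, and all members of every receiving set can decode the word.*

*Proof.* Fix $u\in S$ and $v\in R$. By (2), earlier members of $R$ select at most $M-x_{uv}$ parities from $u$. Hence the selection is possible if $v$ has stored $M$ packets from $u$, since these have distinct labels.

Otherwise, $v$ has stored every packet it heard from $u$, including at least $x_{uv}$ credited ones. Each label is stored, by any node, in at most one round. In a credited round, no earlier member of $R$ is a neighbor of $u$. Thus no earlier member holds any of these parities, and the selection is again possible.

The members of $R$ now know at least $d_R$ distinct parities and $k-d_R$ symbols of the word. These values determine the polynomial. ∎

*Example:* The following calculation ignores labels and random fluctuations and is not used in the proofs. In the random path network, let the source transfer $m$ symbols to the set of all relays. This takes $m$ transmissions, and each relay selects at most $2m/n$ parities. Each relay transfers its selection to one chosen relay, using at most $m$ transmissions. The chosen relay transfers the collected word to all the others, using $mn/2$ transmissions. If this role rotates among the relays, no node averages more than $2m$ transmissions per block, so the rate is of order $b$.

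## III. Parity Pooling for a Known Graph Distribution

### A. Mathematical Formulation

Let $D=\lceil40\ln n\rceil$. Let $z\in\{1,\dots,D\}$ satisfy $z\beta\le h$, and let $U$ be a positive multiple of $z$. Both are fixed later. If $U$ divides $x$, then $x$ parities and their labels fit in $(1+1/z)x$ symbols. Put
$$m=Dn^3U,\qquad \kappa=e^{D/z},\qquad M=\lfloor2\kappa m\rfloor. \tag{3}$$
The source message is divided into *blocks* of $m$ symbols.

**Definition 2 (Plan).** A plan has two components.

1. Partitions $\mathcal P_0,\dots,\mathcal P_D$ of $V$, where $\mathcal P_0$ consists of singletons and $\mathcal P_D=\{V\}$. The parts of $\mathcal P_i$ are the *level-$i$ groups*. Each level-$(i+1)$ group is a union of level-$i$ groups. One of these is its *center*, and the others, if any, are its *leaves*.
2. For each ordered pair $(S,R)$ consisting of a center and one of its leaves, in either order, nonnegative integer *shares* $a_{uv}$, $u\in S$, $v\in R$, that sum to $n^2$.

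Groups at different levels are regarded as different, even if they are equal as sets.

Given $\mathcal P_i$, the next partition and its centers are determined by naming, for each node, the least node of its center. An ordered pair of nodes has a share at no more than one level, because afterwards both nodes lie in the same group. The number $P$ of plans therefore satisfies
$$P\le n^{nD}(n^2+1)^{n^2}=2^{O(n^2\log n)}. \tag{4}$$

A plan runs in *cycles*. At each cycle boundary, each member $v$ of a group $A$ hands the group an input of $m_A(v)$ symbols. The group's task is to make these inputs known to all its members. Write $m_A=\sum_{v\in A}m_A(v)$. For the level-$D$ group, the only input is one block from the source.

The other input sizes are defined from the top down. Let $A$ be a level-$(i+1)$ group with center $C$. For each level-$i$ group $B\subseteq A$, put $k_B=\sum_{v\in B}m_A(v)$. The group $A$ has the following *level-$i$ transfers*:

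- one from each leaf $B$ to $C$, with demand $k_B$;
- one from $C$ to all the leaves, in which leaf $B$ has demand $m_A-k_B$.

For a receiving set with demand $d$, the quotas are
$$x_{uv}=U a_{uv}\left\lceil \frac{d}{n^2U}\right\rceil. \tag{5}$$
Their sum lies between $d$ and $d+n^2U$, and every positive quota is at least $U$. For a level-$i$ group $R\subseteq A$ and $v\in R$, set
$$m_R(v)=m_A(v)+(1+1/z)\sum_u x_{uv}, \tag{6}$$
where the sum runs over the senders of all level-$i$ transfers into $R$.

There are at most $n$ transfers into $R$, and their demands sum to $m_A-k_R$. Hence
$$m_R\le k_R+(1+1/z)(m_A-k_R+n^3U)\le(1+1/z)(m_A+n^3U).$$
By induction, the total input of a level-$i$ group is at most $(1+1/z)^{D-i}\big(m+(D-i)n^3U\big)$. It follows from (3) that every group $A$ above level zero satisfies
$$m_A+n^3U\le M. \tag{7}$$
In particular, all words have length at most $M$, and (2) holds for every transfer.

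### B. Encoding and Decoding

A level-$i$ group delivers its inputs after $\Delta_i$ cycles, where
$$\Delta_0=0,\qquad \Delta_{i+1}=\Delta_i+2(1+n\Delta_i).$$
Thus $\Delta_D\le(2n+3)^D$. A level-zero group has nothing to do. A level-$(i+1)$ group $A$ processes the inputs from one boundary in three steps.

1. Each member immediately hands its input to its own level-$i$ group. After $\Delta_i$ cycles, all members of each such group $B$ know its $k_B$ input symbols.
2. Each leaf transfers these symbols to the center. The transmissions take one cycle. The members of the center then hand their selections to their level-$i$ group in increasing order, $\Delta_i$ cycles apart. Each member therefore knows the earlier selections before making its own. The step is allotted $1+n\Delta_i$ cycles, after which the center knows all $m_A$ symbols.
3. The center transfers these $m_A$ symbols to the leaves. Each leaf pools its selections in the same way. This step is also allotted $1+n\Delta_i$ cycles.

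Inputs from successive boundaries are pipelined. Every transfer is therefore executed once per cycle, with fresh storage and counters. At each boundary, a node's input to its level-$i$ group consists of its input to $A$ and one selection for each incoming transfer. Its size is exactly (6). Words and selections that would have originated before the first cycle are set to zero.

**Lemma 2.** *Suppose all quotas are met in the $\Delta_i$ cycles following a boundary. Then the inputs handed to a level-$i$ group at that boundary are known to all its members at the end of these cycles.*

*Proof.* Use induction on $i$, for arbitrary input values. The claim is trivial for $i=0$. At level $i+1$, every use of a level-$i$ group in steps 1–3 lies within the stated cycles, so it succeeds by induction. Lemma 1 then shows that the transfers in steps 2 and 3 succeed. ∎

### C. Choice of the Plan

Let $\mu$ be a distribution on undirected graphs. Call $\mu$ *$\lambda$-connected*, where $0<\lambda\le1$, if every nonempty proper subset of $V$ has an outgoing edge with probability at least $\lambda$. Every distribution on connected graphs is $1$-connected.

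For a sender $u$ and a member $v$ of a receiving set $R$, let $p_{uv}$ be the probability that $v$ is the least neighbor of $u$ in $R$. A node sends in at most one transfer per level. Its *load* at level $i$ is
$$\ell_{u,i}=\max_v \frac{x_{uv}}{p_{uv}},$$
where the maximum is over its positive quotas in that transfer, and is zero if there are none. Put $\ell_u=\sum_i\ell_{u,i}$.

Give the nodes weights $w_u\ge0$, and write $w(A)=\sum_{u\in A}w_u$ and $W=w(V)$. The aim is a plan with small weighted load. The next lemma constructs one level of it.

**Lemma 3.** *Let $\mu$ be $\lambda$-connected, and let $V$ be partitioned into $N\ge2$ parts. The parts can be arranged into centers and leaves, with at least $N/40$ leaves, and each center $C$ that has leaves can be given a number $r_C\ge\lambda/(2n)$, so that:*

1. *each leaf of $C$ is joined to $C$ by an edge with probability at least $r_C$;*
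2. *summing over the centers that have leaves,*
$$\sum_C\frac{w(C)+\max_{B\text{ leaf of }C}w(B)}{r_C}\le\frac{120\,W\ln(2n)}{\lambda}. \tag{8}$$

*Proof.* For each part $A$ and each graph with an edge leaving $A$, designate one part adjacent to $A$. The probabilities with which the other parts are designated sum to at least $\lambda$. Scale them down to numbers $y_{AB}$ with $\sum_{B\ne A}y_{AB}=\lambda$. Then $A$ and $B$ are adjacent with probability at least $y_{AB}$.

Call a part *light* if its weight is at most $2W/N$. At least $N/2$ parts are light.

Independently for each part $B$, toss a fair coin and draw $r_B$ uniformly from $(0,\lambda]$. Call $B$ a *candidate* if its coin shows heads and $r_B\ge\lambda/(2n)$. A light part $A$ whose coin shows tails becomes a leaf of some candidate $B$ with $r_B\le y_{AB}$, if one exists. All remaining parts are centers. This gives the first property.

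For a fixed $A$, the events that $B$ is a candidate with $r_B\le y_{AB}$ are independent over $B\neq A$. Their probabilities sum to at least
$$\sum_{B\ne A}\frac12\left(\frac{y_{AB}}\lambda-\frac1{2n}\right)\ge\frac14 .$$
A light part thus becomes a leaf with probability at least $(1-e^{-1/4})/2>1/10$. The expected number of leaves is at least $N/20$. As there are at most $N$ leaves, there are at least $N/40$ with probability at least $1/40$.

The left side of (8) is at most
$$Y=\sum_{B\text{ candidate}}\frac{w(B)+2W/N}{r_B},\qquad\text{and}\qquad \mathbb E Y=\frac{3W\ln(2n)}{2\lambda}.$$
By Markov's inequality, (8) fails with probability at most $1/80$. Some outcome therefore has both enough leaves and property (8). ∎

Apply Lemma 3 repeatedly, starting from singletons. Since $n(39/40)^D\le1$, a single group is reached within $D$ steps. Any remaining levels have no leaves.

It remains to choose the shares. Let $(S,R)$ consist of a center $C$ and one of its leaves, in either order. Because edges are undirected,
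$$\sum_{u\in S,\ v\in R}p_{uv}=\sum_{u\in S}\Pr(u\text{ has a neighbor in }R)\ge r_C .$$
There are at most $n^2$ pairs, so the integers $\lfloor2n^2p_{uv}/r_C\rfloor$ sum to at least $n^2$. Decrease them until their sum is $n^2$, and use them as the shares. By (5), every positive quota with demand $d$ then satisfies
$$\frac{x_{uv}}{p_{uv}}\le\frac{2(d+n^2U)}{r_C}. \tag{9}$$
The next theorem records the cost of this plan.

**Theorem 1 (Load of Parity Pooling).** *Let $L=480\,\kappa D\ln(2n)$. For every $\lambda$-connected $\mu$ and all weights $w_u\ge0$, there is a plan with $\ell_{u,i}\le4nM/\lambda$ for all $u,i$, and*
$$\sum_u w_u\ell_u\le \frac{Lm}{\lambda}\sum_u w_u. \tag{10}$$

*Proof.* The bound on $\ell_{u,i}$ follows from (7), (9), and $r_C\ge\lambda/(2n)$.

Consider a group $A$ whose center $C$ has leaves. By (7) and (9), the transfer from $C$ has weighted load at most $2Mw(C)/r_C$. The transfers from the leaves have total weighted load at most
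$$\sum_B\frac{2(k_B+n^2U)\,w(B)}{r_C}\le\frac{2M\max_Bw(B)}{r_C}.$$
Summing with (8) over the $D$ levels gives at most $240MDW\ln(2n)/\lambda$. Now use $M\le2\kappa m$. ∎

## IV. Parity Pooling Against an Adaptive Adversary

An adversary can stall a plan by withholding links that it needs. The protocol therefore maintains all $P$ plans at once, each with its own cycles and its own source blocks. A cycle lasts until all its quotas are met, so Lemma 2 always applies. The task is to ensure that the plans together make steady progress.

Time is divided into *epochs*. Each consists of $E$ data rounds followed by $E$ control rounds, where
$$\theta=2\ln n,\qquad H=\lceil8LDn^6\rceil,\qquad E=n^3H,\qquad U=z\lceil\theta\rceil E. \tag{11}$$
The control rounds make all credit counts known to all nodes. Cycles end only at the ends of epochs.

### A. Measuring Progress

Fix a plan. It has at least one and at most $n^2$ pairs $e=(u,v)$ with positive quota. Let $f_e$ be the number of credits of $e$ in the current cycle, divided by $x_e$. Define
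$$\psi=-\frac1\theta\ln\sum_e \exp(-\theta f_e),\qquad \omega_e=\frac{\exp(-\theta f_e)}{\sum_{e'}\exp(-\theta f_{e'})} .$$
The numbers $\omega_e$ sum to one. They are computed at the start of each epoch and held fixed during it. The *gain* of a credit for $e$ is $\omega_e/x_e$.

During an epoch, $f_e$ increases by some $\delta_e\le E/U\le1/\theta$. Using $-\ln t\ge1-t$, and $1-\exp(-t)\ge t/2$ on $[0,1]$, the increase in $\psi$ is
$$-\frac1\theta\ln\sum_e\omega_e\exp(-\theta\delta_e)\ \ge\ \frac12\sum_e\omega_e\delta_e. \tag{12}$$
The last sum is the plan's total gain in the epoch.

At the start of a cycle, $\psi\ge-1$. While some quota is unmet, $\psi\le\min_e f_e<1$. One epoch increases $\psi$ by at most $1/\theta<1$. Hence $\psi$ increases by at most three during a cycle. By (12),
$$\text{the total gain in any cycle, finished or not, is at most }6. \tag{13}$$

### B. Scheduling

An *action* of node $u$ is a choice of a plan and a level. It instructs $u$ to transmit for its transfer at that level of that plan. If there is no such transfer, $u$ sends only its index. A *profile* assigns one action to each node.

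Let $g_u(\alpha,G)$ be the gain produced when $u$ takes action $\alpha$ and the graph is $G$. Since positive quotas are at least $U$, we have $0\le g_u\le1/U$. The gain of a profile is the sum of the nodes' gains, and it lies in $[0,n/U]$.

**Lemma 4.** *At the start of every epoch, there is a list of $H$ profiles whose average gain is at least $\gamma=1/(2Lm)$ in every connected graph.*

*Proof.* Fix a distribution $\mu$ on connected graphs, and put
$$w_u=\max_\alpha\ \mathbb E_{G\sim\mu}\,g_u(\alpha,G).$$
Take the plan given by Theorem 1 for $\mu$ and these weights, with $\lambda=1$. Summing over the positive quotas of $u$ at level $i$ of this plan,
$$\sum_v\omega_{uv}\le\ell_{u,i}\sum_v\frac{\omega_{uv}p_{uv}}{x_{uv}}\le\ell_{u,i}\,w_u .$$
The second inequality holds because the middle sum is the expected gain of one action of $u$. Summing over $u$ and $i$, and using (10), gives
$$1\le Lm\sum_u w_u .$$
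Thus, for every $\mu$, the profile of maximizing actions has expected gain at least $1/(Lm)$.

There are finitely many profiles and graphs. By the minimax theorem, some distribution on profiles has expected gain at least $1/(Lm)$ in every connected graph.

Draw $H$ independent profiles from this distribution. After multiplication by $U/n$, their gains in a fixed graph lie in $[0,1]$ and have mean at least $1/(LDn^4)$. By the Chernoff bound, their average gain is below $\gamma$ with probability at most
$$\exp\!\left(-\frac{H}{8LDn^4}\right)\le \exp(-n^2).$$
There are fewer than $2^{n^2}$ graphs, so some list works for all of them. ∎

All nodes know the credit counts, so they select the same list by a fixed rule. In every data round, each node independently chooses a uniformly random position in the list and takes its own action from that profile. It includes the position in its packet, which tells the receivers the plan and the transfer.

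The adversary fixes the graph before these choices, and gains add over nodes. Consequently,
$$\mathbb E[\text{gain of a data round}\mid\text{the past and the current graph}]\ge\gamma. \tag{14}$$

In the control rounds, each node $u$ reports, for each list position and each $v$, how many credits it gave to $(u,v)$ during the epoch. There are $n^2H$ such numbers. Each is flooded for $n$ rounds. This reaches all nodes, because connectivity adds an informed node in every round. The reports take $n^3H=E$ rounds in total.

### C. Packet Size and Achievable Rate

For every $z\in\{1,\dots,D\}$, we have $\kappa\le e^D\le e\,n^{40}$. By (3) and (11), $H$, $E$ and $M$ are then bounded by an absolute power of $n$. We can therefore fix $\beta=O(\log n)$, independently of $z$, so that $2^\beta\ge3n^2M$ for all these choices of $z$.

Assume $b\ge6\beta$, and set
$$z=\min\{D,\lfloor h/\beta\rfloor\}.$$
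Then (1) holds and $z\beta\le h$. A data packet contains a sender index, a list position, a label and one symbol. Since $H\le E\le M$, it has at most $3\beta+h\le b$ bits. A control number, with a flag marking the packet as nonempty, also fits. Finally,
$$L=2^{O(1+(\log^2 n)/b)}\log^2 n. \tag{15}$$

Let $Q=\lceil K/(hm)\rceil$ be the number of blocks. Whenever a plan starts a cycle, the source hands it the next block, with ties resolved in a fixed order. After the last block, it hands out zeros. The main phase stops after the first epoch at whose end at least $Q$ cycles have been completed in total.

By then every block has been handed out. By Lemma 2, each plan holds at most $\Delta_D$ undelivered blocks, and all nodes know which blocks these are. The source floods them one symbol at a time. By (4), this takes at most
$$P\Delta_Dmn=2^{O(n^2\log n)} \tag{16}$$
rounds. These estimates yield the main result.

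**Theorem 2 (Achievable Rate of Parity Pooling).** *There are absolute constants $c,C$ such that, for $b\ge c\log n$, the protocol never decodes incorrectly and broadcasts a $K$-bit message within*
$$C\,2^{C(\log^2 n)/b}\,\frac{K\log^2n}{b}+2^{Cn^2\log n} \tag{17}$$
*rounds, with probability tending to one as $K\to\infty$, uniformly over messages and adaptive adversaries. Hence*
$$\frac{b}{C\,2^{C(\log^2n)/b}\,\log^2n}\le\mathsf C(n,b)\le b. \tag{18}$$

*Proof.* Correctness follows from Lemma 2 and the final flooding.

Before the last epoch of the main phase, fewer than $Q$ cycles have been completed. Hence at most $Q+P$ cycles receive any transmissions. By (13), the total gain of the main phase is at most $6(Q+P)$.

Put $T=\lceil24Lm(Q+P)\rceil$. If the main phase has more than $T$ data rounds, then the first $T$ of them have total gain at most $6(Q+P)\le T\gamma/2$. Assign gain $\gamma$ to any rounds after the main phase has stopped. All gains then lie in $[0,n/U]$ and, by (14), have conditional mean at least $\gamma$. By the Azuma–Hoeffding inequality, the main phase has more than $T$ data rounds with probability at most
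$$\exp\!\left(-\frac{T\gamma^2U^2}{2n^2}\right).$$
This tends to zero as $K\to\infty$.

Otherwise, the main phase lasts at most $2T$ rounds, including control rounds. Since $mQ\le K/h+m$, the bounds (4), (15) and (16) give (17). Letting $K\to\infty$ gives the lower bound in (18). The upper bound holds because the source sends $b$ bits per round. ∎

## V. Examples

### A. Logarithmic and Polylogarithmic Packets

For $b\ge c\log^2n$, Theorem 2 gives an amortized cost of $O(\log^2n)$ rounds per $b$ message bits. The corresponding guarantee of [2] is $O(1+n/b)$. Thus no lower bound on the amortized cost can be polynomial in $n$ at these packet sizes.

For $b=A\log n$ with a sufficiently large constant $A$, the amortized cost is $O(n^{C/A}\log^2n)$. For every $\varepsilon>0$, it is therefore $O(n^\varepsilon)$ with packets of $O_\varepsilon(\log n)$ bits.

The same amortized costs hold when every node has a message of known length. The nodes act as the source in turn, which multiplies only the additive term of (17) by $n$.

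### B. Wireless Erasure Networks Without Side Information

Consider the network model of [6]. A packet of node $u$ reaches node $v$ with a known probability $q_{uv}$, independently over ordered pairs and rounds. Assume $q_{uv}=q_{vu}$. Each node sees only its own receptions. In particular, a sender does not learn who heard its packet.

The cut-set bound [16] limits the rate of broadcast from $s$ to $b\lambda^*$, where
$$\lambda^*=\min_{s\in A\subsetneq V}\ \sum_{u\in A}\Big(1-\prod_{v\notin A}(1-q_{uv})\Big)\le1 .$$
Kannan and Viswanath [17] obtained polylogarithmic approximations for multiple unicast in bidirected erasure networks with feedback. They also observed that local schemes can be far from the cut-set bound without feedback. For broadcast, parity pooling needs neither feedback nor side information.

**Theorem 3 (Symmetric Erasure Networks).** *There is an absolute constant $c$ such that, if $\lambda^*>0$ and $b\ge c\log n\,\log(n/\lambda^*)$, the broadcast capacity is $\Omega(b\lambda^*/\log^2n)$.*

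*Proof.* Let $\mu$ include each undirected edge $\{u,v\}$ independently with probability $q_{uv}$. The set of nodes that hear a given sender has the same distribution under $\mu$ as in the erasure network. Hence the probabilities $p_{uv}$ agree.

For a cut $A\ni s$, the events that the different nodes of $A$ have a neighbor outside $A$ are independent under $\mu$. The cut is therefore crossed with probability at least $1-e^{-\lambda^*}\ge\lambda^*/2$. A set and its complement define the same cut, so $\mu$ is $\lambda$-connected with $\lambda=\lambda^*/2$.

Take $z=D$, so that $L=O(\log^2n)$. Let $U$ be the least multiple of $D$ that is at least $4\ln(16n^2\Delta_D)$. Restrict attention to plans with $\ell_{u,i}\le4nM/\lambda$ for all $u,i$. By Theorem 1 and the minimax theorem, some distribution on these plans has expected load at most $Lm/\lambda$ at every node. A rational approximation gives a list of $N$ plans, with repetitions, whose average load at every node is at most $2Lm/\lambda$.

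Run these $N$ plans on a fixed schedule. In each cycle, node $u$ sends $\lceil2\ell_{u,i}\rceil$ parities at distinct points for its level-$i$ transfer, and receivers store everything they hear. Each label is sent only once, so the argument for credited packets in Lemma 1 still applies. Labels need $\beta=O(\log(n/\lambda))$ bits. The assumption on $b$ ensures that $D\beta\le h$ and that the packets fit.

One cycle of all $N$ plans requires at most $N(4Lm/\lambda+D)\le5NLm/\lambda$ transmissions from each node. In this many rounds, the plans accept $Nmh$ source bits. The resulting rate is $\Omega(b\lambda/L)$.

The number of credits for a positive quota $x$ is binomial with mean at least $2x$. The quota is therefore missed with probability at most $e^{-x/4}\le e^{-U/4}$. Call a cycle bad if it misses some quota, and let nodes substitute arbitrary values when a selection or a decoding is impossible. Cycles are bad independently, each with probability at most $n^2e^{-U/4}\le1/(16\Delta_D)$.

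By Lemma 2, a bad cycle spoils at most $\Delta_D$ blocks. By the law of large numbers, fewer than one eighth of the blocks are spoiled, with probability tending to one. The Gilbert–Varshamov bound provides an outer code over the block alphabet with relative distance above $1/4$ and rate bounded below by an absolute constant. Using this code, every node recovers the message. ∎

## VI. Conclusions

This paper determines the broadcast capacity of dynamic networks under an adaptive adversary to within a factor $O(\log^2n)$, for packets of order $\log^2n$ bits or more. The nearly linear loss caused by network coding headers is therefore not a limit on capacity. Groups of relays can decode what no single relay can, and the symmetry of the links keeps the hierarchy of groups shallow and its load small.

Three questions remain open. The first is whether the factor $\log^2 n$ can be removed. The second is whether the same rate is possible with polynomial start-up time and efficient local computation. The third is whether it is possible against an adversary who sees the current packets before choosing the graph.
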